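\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}
\newtheorem{Question}[THM]{Question}
\newtheorem*{assumptions}{Standing Assumptions}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
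\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Automatic Continuity for Non-Ergodic and Integrable Full Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the full group of every aperiodic probability measure preserving equivalence relation has the automatic continuity property. This removes the ergodicity hypothesis from a theorem of Kittrell and Tsankov and completes the classification of such full groups with respect to automatic continuity. The method also applies to the $\mathrm L^1$ full groups of Le Ma\^itre and their $\ph$-integrable analogues. For any aperiodic graphing, these have automatic continuity exactly when their abelianization is countable. We then determine the gauges $\ph$ for which automatic continuity holds for every aperiodic graphing. They include $\ph(t)=t^p$ for all $p<1$.
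\end{abstract}

\section{Introduction}

Can the topology of a group of measure preserving transformations be read off from its multiplication? The strongest positive answer is the \textbf{automatic continuity property}, which asks that all homomorphisms into separable topological groups be continuous. It is known for the group of all measure preserving transformations \cite{BBM2013}, for the unitary group \cite{Tsankov2013}, and for many homeomorphism groups \cite{RS2007,Rosendal2008,Mann2016,BDR2024}. We refer to \cite{RCS2024} for a survey.

This paper concerns full groups. Let $\cR$ be a countable Borel equivalence relation preserving the measure of a standard atomless probability space $(X,\mu)$. Its \textbf{full group} $[\cR]$ consists of the measure preserving transformations that send almost every point into its own class. It is Polish for the uniform metric $\mu\{x : Sx\neq Tx\}$. We call $\cR$ \textbf{aperiodic} if almost every class is infinite.

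Kittrell and Tsankov \cite{KT2010} proved that $[\cR]$ has automatic continuity when $\cR$ is ergodic. Le Ma\^itre \cite{LM2016} studied the non-ergodic case. He observed that finite classes obstruct automatic continuity, and he proved it for aperiodic relations after replacing the uniform metric by a finer one. To our knowledge, the problem for the uniform metric has remained open. Our first theorem settles it.

\begin{mainthm}\label{thm:A}
The full group $[\cR]$ has automatic continuity if and only if almost every class of $\cR$ is infinite or a single point.
\end{mainthm}

The proof in \cite{KT2010} conjugates elements of small support into one fixed set. Without ergodicity this is impossible, because a set of small measure can be a union of ergodic components. A similar difficulty appears, even for ergodic relations, if moving a point has a cost. Our method treats both situations together.

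Recall that a \textbf{graphing} $\Phi$ is a countable family of measure preserving partial Borel bijections of $X$. It generates an equivalence relation $\cR_\Phi$ with a path metric $d_\Phi$ on each class, and we call $\Phi$ aperiodic if $\cR_\Phi$ is. The basic example is a finite generating set of a group acting on $X$. A \textbf{gauge} is a non-decreasing subadditive function $\ph:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We always rescale so that $\ph(1)=1$. The \textbf{$\ph$-integrable full group} is
\[
[\Phi]_\ph=\Big\{T\in[\cR_\Phi] : \int_X\ph\big(d_\Phi(x,Tx)\big)\,d\mu<\infty\Big\},
\]
and the integral defines a Polish group topology on it. For $\ph(t)=t$ this is the $\mathrm L^1$ full group $[\Phi]_1$ of \cite{LM2018}. General gauges were introduced in \cite{CJLT2023}, where they are called metric-compatible. Le Ma\^itre asked whether $[\Phi]_1$ has automatic continuity \cite[Section 5.4]{LM2018}. We prove that abelian quotients are the only possible obstruction.

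\begin{mainthm}\label{thm:B}
Let $\Phi$ be an aperiodic graphing, $\ph$ a gauge and $G=[\Phi]_\ph$. A closed subgroup $G_0\leq G$ containing the commutator subgroup $[G,G]$ has automatic continuity if and only if $[G,G]$ has countable index in $G_0$.
\end{mainthm}

The cases of main interest are $G_0=G$ and the \textbf{derived} group $G'=\overline{[G,G]}$. To apply Theorem~\ref{thm:B} one has to understand commutators, and here the growth of the gauge matters. We call $\ph$ \textbf{strongly sublinear} if there is an integer $K\geq2$ such that
\[
\ph(Kt)\leq \tfrac K2\,\ph(t)\qquad\text{for all integers } t\geq1 .
\]

\begin{mainthm}\label{thm:C}
Let $\ph$ be a gauge.
\begin{enumerate}
\item If $\ph$ is strongly sublinear, then $[\Phi]_\ph$ is perfect and has automatic continuity for every aperiodic graphing $\Phi$.
\item Suppose that $\ph$ is not strongly sublinear, and that $\Phi$ comes from a free action of a finitely generated group with an unbounded quasimorphism. Then $[\Phi]_\ph$ and $[\Phi]_\ph'$ admit discontinuous homomorphisms to $\Q$.
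\end{enumerate}
\end{mainthm}

\begin{EX}
The following cases illustrate the two alternatives.
\begin{enumerate}
\item Bounded gauges are strongly sublinear, as are multiples of $\log(1+t)$ and of $t^p$ for $0<p<1$. In particular, all $\mathrm L^p$ full groups of aperiodic graphings with $p<1$ have automatic continuity.
\item The gauges $t$ and $t/\log(2+t)$ are not strongly sublinear. The second part of Theorem~\ref{thm:C} applies to them for every group with infinite abelianization and every non-elementary hyperbolic group \cite{EF1997}.
\item In Section~\ref{ssec:examples} we give an ergodic graphing by trees of degree at most three whose $\mathrm L^1$ full group does have automatic continuity. So both answers to Le Ma\^itre's question occur in bounded degree.
\end{enumerate}
\end{EX}

Even when automatic continuity fails, enough of it survives to determine the topology.

\begin{COR}\label{cor:unique}
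For every aperiodic graphing $\Phi$ and every gauge $\ph$, each of $[\Phi]_\ph$ and $[\Phi]'_\ph$ has a unique Polish group topology.
\end{COR}

\subsection{Outline of the Proof}

The heart of the paper is Theorem~\ref{thm:three}: any homomorphism from $G$ to a separable group is continuous on the elements of order three. We first work with the even permutations of a finite subrelation, in three steps, and then return to $G$.

\textbf{Step 1: Diagonalization.} Among infinitely many disjoint sets, one supports only elements with small image. This argument goes back to \cite{RS2007,Rosendal2008,Mann2016}. We use the two-stage form in \cite[Section 3.3]{BDR2024}.

\textbf{Step 2: Sparse Elements.} An element that moves only a small proportion of every class has small image. Here we use the conjugation argument of Kittrell and Tsankov \cite{KT2010}.

\textbf{Step 3: Pigeonhole.} This step replaces ergodicity. We multiply a given element by one with very small image so as to cancel a fixed fraction of its cycles in every class that contains many of them. After finitely many repetitions, it is sparse on all large classes.

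\textbf{Step 4: Wrapping Up.} A sequence contradicting continuity can be placed in a finite subrelation whose classes grow along the sequence.

In Section~\ref{sec:commutators} we show that the elements of order three generate $[G,G]$, which leads to Theorem~\ref{thm:B}. Section~\ref{sec:perfect} proves Theorems~\ref{thm:A} and~\ref{thm:C}. Perfectness uses Mehlhorn's bisection rule for binary search trees \cite{Mehlhorn1975}. The discontinuous homomorphisms use the near additivity of $s\log|s|$, as in the work of Kalton and Peck \cite{KP1979} and in Kalton's study of commutators of trace class operators \cite{Kalton1989}.

\section{Background on Full Groups}\label{sec:background}

All sets and maps are Borel, and we ignore null sets. We write $[g,h]=ghg^{-1}h^{-1}$, and we count the identity as an involution. A transformation is \textbf{periodic} if its orbits are finite and \textbf{aperiodic} if they are infinite.

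It is convenient to allow metrics that do not come from graphings.

\begin{DEF}
A \textbf{class metric} on $\cR$ is a function $\rho:\cR\to[0,\infty)$ that restricts to a metric on each class and satisfies $\rho(x,y)\geq1$ for $x\neq y$. We put
\[
\|T\|=\int_X\rho(x,Tx)\,d\mu,\qquad [\cR]_\rho=\{T\in[\cR]:\|T\|<\infty\}.
\]
\end{DEF}

Thus $[\Phi]_\ph$ corresponds to $\rho=\ph\circ d_\Phi$. From now on $G=[\cR]_\rho$. We have $\|ST\|\leq\|S\|+\|T\|$, $\|T^{-1}\|=\|T\|$ and $\mu(\supp T)\leq\|T\|$. The next lemma is proved as in \cite{LM2018,CJLT2023}.

\begin{LEM}
The metric $\|ST^{-1}\|=\int\rho(Sx,Tx)\,d\mu$ is complete and makes $G$ a Polish group.
\end{LEM}

\begin{proof}
The inequality $\|STS^{-1}\|\leq\|T\|+2\int_{\supp T}\rho(x,Sx)\,d\mu$ shows that conjugation by a fixed $S$ is continuous, so we have a group topology. A Cauchy sequence converges in the uniform metric, and then in $G$ by Fatou's lemma. Finally, let $f_T$ be $\rho$ times the indicator function of the graph of $T$. It lies in the separable space $\mathrm L^1(\cR)$, and $\|ST^{-1}\|\leq\|f_S-f_T\|_{\mathrm L^1(\cR)}$. Hence $G$ is separable.
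\end{proof}

We will use three standard constructions.

\textbf{Induced maps.} For $T\in G$ and $A\subset X$, let $T_A$ be the first return map to $A$, extended by the identity. If $A$ is $T$-invariant, this is just the restriction of $T$. The triangle inequality gives $\|T_A\|\leq\|T\|$. For $x\in A$ with return time $r$, the map $T_A^{-1}T$ permutes $x,Tx,\dots,T^{r-1}x$ cyclically. It agrees with $T$ on the orbits that miss $A$.

\textbf{Intervals.} Suppose $T$ is aperiodic on an invariant set $Y$. A maximal subset of $Y$ with return times at least $k$ can be chosen Borel \cite{KST1999}, and its return times are at most $2k-1$. Applying this repeatedly to induced maps with $k=2$, we get \textbf{marker sets} $Y=M_0\supset M_1\supset\cdots$. The \textbf{level $n$ intervals} are the orbit segments that start in $M_n$ and stop just before the next point of $M_n$. For $n\geq1$, each is a union of two or three intervals of level $n-1$. So a level $n$ interval has between $2^n$ and $3^n$ points, and $\mu(M_n)\leq2^{-n}$.

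\textbf{Finite subrelations.} Let $E\subset\cR$ be an equivalence relation with finite classes. Its classes can be enumerated measurably, so finite choices made class by class can be made measurably. Let $\Alt(E)\leq[E]$ consist of the elements that are even on each class. We call $E$ \textbf{integrable} if the $\rho$-diameter of the class of $x$ is an integrable function of $x$. In that case $[E]\leq G$.

Every even permutation is a commutator, and it is a commutator of even permutations if there are at least five points \cite{Ore1951,Ito1951}. Hence
\begin{equation}\label{eq:alt}
\Alt(E)\leq[G,G]\qquad\text{whenever $E$ is integrable.}
\end{equation}
If the orbits of $T\in G$ have bounded size, then they form an integrable relation. Since every finite permutation is a product of two involutions, such a $T$ is a product of two involutions of $G$. Also, the closed set
\[
\cT=\{V\in G: V^3=1\}
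\]
is contained in $[G,G]$ by \eqref{eq:alt}.

\begin{LEM}\label{lem:aperiodic}
If $\Phi$ is aperiodic, then $[\Phi]_1$ contains an aperiodic element. Hence so does $[\Phi]_\ph$ for every gauge $\ph$.
\end{LEM}

\begin{proof}
We construct periodic elements $U_n\in[\Phi]_1$ whose orbits have at least $2^n$ points, starting with $U_0=1$. Recall that multiplying a permutation by a cycle whose points lie in distinct finite orbits fuses those orbits into one.

Call two $U_n$-orbits adjacent if an edge of $\Phi$ joins them. The edges of this locally countable Borel graph form a countable union of Borel matchings \cite{FM1977}, so it has a maximal Borel matching. For each matched pair of orbits choose one edge of $\Phi$ joining them. Let $\sigma$ be the involution that exchanges the endpoints of the chosen edges.

Each unmatched orbit $C$ has a neighbor by aperiodicity, and that neighbor is matched. Choose an edge from a point $x_C\in C$ to a point $y_C$ of a matched orbit. Since $\cR_\Phi$ preserves $\mu$, the sets $\{y\}\cup\{x_C:y_C=y\}$, for $y$ in a matched orbit, are almost all finite. Let $\sigma'$ permute each of them cyclically.

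Put $U_{n+1}=\sigma'\sigma U_n$. Each of its orbits is a finite union of at least two $U_n$-orbits. The supports of $\sigma$ and $\sigma'$ have measure at most $2^{-n}$ and $2\cdot2^{-n}$, and these maps move points by at most $1$ and $2$. Thus $\|U_{n+1}U_n^{-1}\|\leq5\cdot2^{-n}$ in $[\Phi]_1$, and $U_n$ converges to some $U$. By Borel--Cantelli, $U_nx=Ux$ for all large $n$. A finite orbit of $U$ would therefore be an orbit of $U_n$ for all large $n$, which is impossible.

The last assertion holds because $\ph(s)\leq s$ for integers $s$.
\end{proof}

Separability of the target enters through the following observation.

\begin{LEM}\label{lem:cover}
Let $\pi:P\to H$ be a homomorphism from a group to a separable topological group, and let $O$ be an identity neighborhood in $H$. Then countably many left translates of $\pi^{-1}(O)$ cover $P$. Moreover, any uncountable family $(g_\alpha)$ in $P$ has indices $\alpha\neq\beta$ with $\pi(g_\beta^{-1}g_\alpha)\in O$.
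\end{LEM}

\begin{proof}
Choose an identity neighborhood $O_0$ with $O_0^{-1}O_0\subset O$. Countably many sets $hO_0$ cover $H$. If $\pi(g)$ and $\pi(g')$ lie in the same one, then $\pi(g^{-1}g')\in O$.
\end{proof}

\section{Elements of Order Three}\label{sec:three}

In this section we prove the following continuity theorem.

\begin{THM}\label{thm:three}
Suppose that $G=[\cR]_\rho$ contains an aperiodic element, and let $[G,G]\leq G_0\leq G$. Every homomorphism $\pi:G_0\to H$ to a separable topological group is continuous on $\cT$.
\end{THM}

We will deduce it from a statement about finite equivalence relations, in which the metric plays no role.

\begin{PROP}\label{prop:finite}
Let $E\subset\cR$ have finite classes, let $\pi:\Alt(E)\to H$ be a homomorphism to a separable topological group, and let $O$ be an identity neighborhood in $H$. Then there is an $M$ such that $\pi(V)\in O$ whenever $V\in\Alt(E)$ satisfies $V^3=1$ and is supported on classes with at least $M$ points.
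\end{PROP}

\begin{assumptions}
The following notation is fixed in Steps 1--3.
\begin{enumerate}[(1)]
\item We write $P=\Alt(E)$, and $P(A)$ for the subgroup of elements supported in $A$. A class always means an $E$-class.
\item $O_1$ is a symmetric identity neighborhood with $O_1^{19}\subset O$, and $W=\pi^{-1}(O_1)$.
\item A set is \textbf{admissible} if it meets each class in either no points or at least five points. If $A$ is admissible, every element of $P(A)$ is a commutator in $P(A)$.
\end{enumerate}
\end{assumptions}

\subsection{Step 1: Diagonalization}

\begin{LEM}\label{lem:extend}
Let $B_1,B_2,\dots$ be pairwise disjoint subsets of a set $B$. There is an $i$ such that every $h\in P(B_i)$ agrees on $B_i$ with an element of $W^2\cap P(B)$.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:cover}, write $P(B)=\bigcup_i g_i(W\cap P(B))$ with $g_i\in P(B)$. Suppose that for every $i$, some $h_i\in P(B_i)$ agrees on $B_i$ with no element of the $i$th translate. The product of the $h_i$ is even on every class, so it belongs to $P(B)$. It therefore lies in one of the translates, a contradiction.

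Hence, for some $i$, each $h\in P(B_i)$ agrees on $B_i$ with an element $\tilde h$ of the $i$th translate. Let $f$ be such an element for the identity. Then $f^{-1}\tilde h$ lies in $W^2\cap P(B)$ and agrees with $h$ on $B_i$.
\end{proof}

\begin{LEM}\label{lem:diagonal}
In any infinite sequence of pairwise disjoint admissible sets, some set $A$ satisfies $P(A)\subset W^8$.
\end{LEM}

\begin{proof}
Index the sets as $A_{ij}$ with $i,j\in\N$, and put $B_i=\bigcup_jA_{ij}$. Apply Lemma~\ref{lem:extend} to the sets $B_i\subset X$ to select $B=B_i$. Apply it again to the sets $A_{ij}\subset B$ to select $A=A_{ij}$.

Write $g\in P(A)$ as $[u,v]$ with $u,v\in P(A)$. There is $\bar u\in W^2\cap P(B)$ agreeing with $u$ on $A$, and there is $\bar v\in W^2$ agreeing with $v$ on all of $B$. Both preserve $A$ and $B$. On $B\setminus A$ the map $\bar v$ is the identity, and on $X\setminus B$ the map $\bar u$ is the identity. So $g=[\bar u,\bar v]\in W^8$.
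\end{proof}

\begin{COR}\label{cor:head}
There is an $M$ such that, for every $M'\geq M$, each element of $P$ supported on classes of size between $M$ and $M'$ lies in $W^8$.
\end{COR}

\begin{proof}
Otherwise there are integers $5\leq M_1\leq M_1'<M_2\leq M_2'<\cdots$ such that the union $A_i$ of the classes of size between $M_i$ and $M_i'$ satisfies $P(A_i)\not\subset W^8$. This contradicts Lemma~\ref{lem:diagonal}.
\end{proof}

\subsection{Step 2: Sparse Elements}

We call $g\in P$ \textbf{$\eps$-sparse} if $|C\cap\supp g|\leq\eps|C|$ for every class $C$.

\begin{LEM}\label{lem:sparse}
There is an $\eps>0$ such that every $\eps$-sparse element lies in $W^{10}$.
\end{LEM}

\begin{proof}
Choose pairwise disjoint sets $A_i$, $i\geq1$, that meet each class $C$ in $\lfloor2^{-i}|C|\rfloor$ points when this number is at least five, and in no points otherwise. By Lemma~\ref{lem:diagonal}, some $A=A_i$ satisfies $P(A)\subset W^8$. Put $a=2^{-i}$ and write $P=\bigcup_{m\geq1}g_mW$.

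If the lemma fails, then for each $m$ there is an $(a2^{-m}/10)$-sparse element $T_m\notin W^{10}$. The set $D=\bigcup_m g_m(\supp T_m)$ has at most $a|C|/10$ points in each class $C$. If $D$ meets $C$, then $a|C|\geq10$, and so $|A\cap C|\geq\max(5,|D\cap C|)$. Hence there is $S\in P$ with $S(A)\supset D$. Indeed, the parity on $C$ can be corrected by a transposition of $A\cap C$.

Now $S=g_mw$ for some $m$ and some $w\in W$. Then $w(A)=g_m^{-1}S(A)$ contains $\supp T_m$. Thus $w^{-1}T_mw\in P(A)\subset W^8$ and $T_m\in W^{10}$, a contradiction.
\end{proof}

\subsection{Step 3: Pigeonhole}

For $V\in P$ with $V^3=1$, let $n_V(C)$ be the number of $3$-cycles of $V$ in the class $C$. The next lemma lowers these numbers simultaneously, at an arbitrarily small cost in $H$.

\begin{LEM}\label{lem:pigeonhole}
Let $V\in P$ satisfy $V^3=1$, and let $O'$ be an identity neighborhood in $H$. Then $V=V'Z$ with $V',Z\in P$, where $\pi(Z)\in O'$, $(V')^3=1$, $\supp V'\subset\supp V$, and for some constant $N$,
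\[
n_{V'}(C)\leq\max\big(N,\tfrac78\,n_V(C)\big)\qquad\text{for every class } C.
\]
\end{LEM}

\begin{proof}
In each class with $n_V(C)\geq1$, put $r=\lfloor\log_2n_V(C)\rfloor$. Choose $2^r$ of the $3$-cycles and label them by the vectors $\xi\in(\Z/2)^r$. A sequence $\alpha\in(\Z/2)^\N$ gives the linear form $\alpha(\xi)=\sum_{i=1}^r\alpha_i\xi_i$. Let $V_\alpha\in P$ agree with $V$ on the labeled cycles with $\alpha(\xi)=1$ and be the identity elsewhere.

By Lemma~\ref{lem:cover}, there are distinct nonzero $\alpha,\beta$ such that $Z=V_\beta^{-1}V_\alpha$ has image in $O'$. Put $V'=VZ^{-1}$. On each cycle of $V$ this map is a power of $V$. It is the identity on the cycles with $\alpha(\xi)=1$ and $\beta(\xi)=0$.

There is an $r_0$ such that for $r\geq r_0$ the forms $\alpha$ and $\beta$ on $(\Z/2)^r$ are distinct and nonzero, hence linearly independent. In such a class we have cancelled $2^{r-2}>n_V(C)/8$ cycles. In every other class $n_V(C)<2^{r_0}$. So we can take $N=2^{r_0}$.
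\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Take $M$ from Corollary~\ref{cor:head} and $\eps$ from Lemma~\ref{lem:sparse}. Choose $k$ with $(7/8)^k\leq\eps$, and an identity neighborhood $O'$ with $(O')^k\subset O_1$.

Let $V$ be as in the statement. Applying Lemma~\ref{lem:pigeonhole} $k$ times gives $V=V'Z$ with $Z\in W$ and $\supp V'\subset\supp V$, where for some constant $N$,
\[
|C\cap\supp V'|\leq\max(N,\eps|C|)\qquad\text{for every class } C.
\]
The restriction of $V'$ to the classes of size greater than $N/\eps$ is $\eps$-sparse, so it lies in $W^{10}$. The restriction to the remaining classes is supported on classes of size between $M$ and $N/\eps$, so it lies in $W^8$. Thus $V\in W^{19}$ and $\pi(V)\in O$.
\end{proof}

\subsection{Step 4: Wrapping Up}

We now assume the hypotheses of Theorem~\ref{thm:three}. We first treat the restrictions of a single element.

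\begin{LEM}\label{lem:single}
Let $V\in\cT$ and let $B_n$ be $V$-invariant sets with $\mu(B_n)\to0$. Then $\pi(V_{B_n})\to1$.
\end{LEM}

\begin{proof}
Suppose not. After passing to a subsequence, all $\pi(V_{B_n})$ lie outside some identity neighborhood $O$.

Let $U\in G$ be aperiodic, and let $Y$ meet every $V$-orbit, including every fixed point, exactly once. The induced map $U_Y$ is aperiodic on $Y$. Let $E_n$ be the equivalence relation whose classes are the $V$-saturations of its level $n$ intervals. These relations increase with $n$, the classes of $E_0$ are the $V$-orbits, and the classes of $E_n$ have between $2^n$ and $3^{n+1}$ points. The diameter $D_n(x)$ of the $E_n$-class of $x$ is at most the sum of $\rho(z,U_Yz)+\rho(z,Vz)$ over that class. Therefore
\[
\int_XD_n\,d\mu\leq3^{n+1}(\|U\|+\|V\|)<\infty .
\]

Passing to a further subsequence of the $B_n$, we may assume that the $E_n$-saturation $C_n$ of $B_n$ satisfies
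\[
\mu(C_n)\leq2^{-n}\qquad\text{and}\qquad\int_{C_n}D_n\,d\mu\leq2^{-n}\qquad(n\geq1).
\]
Almost every $x$ lies in finitely many $C_n$. Let $n(x)$ be the largest such index, or $0$ if there is none. The set $C_m$ is $E_n$-invariant for $m\geq n$, so $n(\cdot)$ is constant on the $E_{n(x)}$-class of $x$. These classes therefore form an equivalence relation $E$. It is integrable, since the integral of its diameter is at most $\int D_0\,d\mu+\sum_n2^{-n}$.

By \eqref{eq:alt}, $\pi$ is defined on $\Alt(E)$. The element $V_{B_n}$ belongs to $\Alt(E)$ and is supported on classes with at least $2^n$ points. For large $n$ this contradicts Proposition~\ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first prove continuity at the identity. Suppose that $V_n\to1$ in $\cT$ and that $\pi(V_n)\notin O^2$ for all $n$, where $O$ is an identity neighborhood. By Lemma~\ref{lem:single}, there is $\delta_n>0$ such that the restriction of $V_n$ to any invariant set of measure less than $\delta_n$ has image in $O$. Passing to a subsequence, we arrange that
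\[
\|V_n\|\leq2^{-n}\qquad\text{and}\qquad\sum_{m>n}\mu(\supp V_m)<\delta_n/3 .
\]
Let $B_n$ be the $V_n$-saturation of $\bigcup_{m>n}\supp V_m$. Then $\mu(B_n)<\delta_n$, so the restriction $V_n'$ of $V_n$ to $X\setminus B_n$ satisfies $\pi(V_n')\notin O$. The $V_n'$ have disjoint supports and summable norms, so their product $V$ lies in $\cT$. They are restrictions of $V$ to sets whose measure tends to zero. This contradicts Lemma~\ref{lem:single}.

Now let $V_n\to V$ in $\cT$. Let $B_n$ be the union of the $V$-orbits on which $V_n$ and $V$ differ. This set is invariant under both maps, and $\mu(B_n)\to0$. We have
\[
V_n=(V_n)_{B_n}\,(V_{B_n})^{-1}\,V,\qquad \|(V_n)_{B_n}\|\leq\|V_{B_n}\|+\|V_nV^{-1}\|.
\]
The first two factors lie in $\cT$ and tend to the identity. Hence $\pi(V_n)\to\pi(V)$.
\end{proof}

\section{Commutators}\label{sec:commutators}

To pass from $\cT$ to the whole group, we identify the subgroup that $\cT$ generates. We need the following consequence of a theorem of Marks.

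\begin{THM}[{\cite[Theorem 1.7]{Marks2016}}]\label{thm:marks}
Let $E$ and $F$ be countable Borel equivalence relations on $X$, all of whose classes have at least three points. Then there is a $\mu$-measurable set $A$ such that $A$ meets every $E$-class and $X\setminus A$ meets every $F$-class.
\end{THM}

\begin{PROP}\label{prop:generate}
The subgroup of $G=[\cR]_\rho$ generated by $\cT$ is $[G,G]$.
\end{PROP}

\begin{proof}
Call this subgroup $N$. It is normal and contained in $[G,G]$, so we must show that $G/N$ is abelian.

First, involutions are central in $G/N$. Let $J\in G$ be an involution and $g\in G$. Join two distinct two-point orbits $t,t'$ of $J$ if $t$ meets $g(t')$ or $t'$ meets $g(t)$. This graph has degree at most four, so it has a Borel coloring with five colors \cite{KST1999}. Write $J=J_1\cdots J_5$ accordingly.

For fixed $i$, the sets $t\cup g(t)$, with $t$ a two-point orbit of $J_i$, are pairwise disjoint. Together with singletons they form an integrable relation, because for $t=\{x,Jx\}$ the diameter is at most $\rho(x,Jx)+\rho(x,gx)+\rho(Jx,gJx)$. On each of these sets $[g,J_i]$ is a product of two transpositions. It is thus trivial, a $3$-cycle, or a product of two $3$-cycles. Hence $[g,J_i]\in N$ for each $i$, and $g$ commutes with $J$ modulo $N$.

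Now let $a,b\in G$. After multiplying them by involutions, we may assume that neither has an orbit of size two. Cut the nontrivial orbits of $a$ into intervals with three, four or five points, and partition its fixed set into triples in any measure preserving way. Let $E$ be the resulting equivalence relation. Define $F$ from $b$ in the same way, and let $A$ be given by Theorem~\ref{thm:marks}, modified on a null set so as to be Borel.

The return times of $a$ to $A$ are at most nine, and $A$ meets every nontrivial orbit of $a$. So $a_A^{-1}a$ has orbits of bounded size and is a product of two involutions. The same holds for $b_{X\setminus A}^{-1}b$. Thus, modulo $N$, the elements $a$ and $b$ differ by central elements from $a_A$ and $b_{X\setminus A}$. These two have disjoint supports, so they commute.
\end{proof}

By Lemma~\ref{lem:aperiodic}, the next statement contains Theorem~\ref{thm:B}.

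\begin{THM}\label{thm:criterion}
Suppose that $G=[\cR]_\rho$ contains an aperiodic element. A closed subgroup $G_0$ containing $[G,G]$ has automatic continuity if and only if $[G,G]$ has countable index in $G_0$.
\end{THM}

\begin{proof}
Put $N=[G,G]$. It is analytic, so by Pettis' lemma \cite[9.9]{Kechris1995} it is either open or meager in $G_0$. It is open exactly when its index is countable.

Suppose $N$ is open. Let $\pi:G_0\to H$ be a homomorphism to a separable group, and let $O$ be an open identity neighborhood. By Proposition~\ref{prop:generate}, for each $h\in H$ we have
\[
N\cap\pi^{-1}(hO)=\bigcup_{k\geq1}\big\{V_1\cdots V_k : V_i\in\cT,\ \pi(V_1)\cdots\pi(V_k)\in hO\big\}.
\]
By Theorem~\ref{thm:three}, the $k$th set on the right is a continuous image of an open subset of the $k$-fold Cartesian power of the Polish space $\cT$. So $N\cap\pi^{-1}(hO)$ is analytic. Countably many such sets cover $N$, and hence one is non-meager. By Pettis' lemma, $\pi^{-1}(O^{-1}O)$ is an identity neighborhood. Thus $\pi$ is continuous.

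Suppose $N$ is meager. By Mycielski's theorem \cite[19.1]{Kechris1995}, the abelian group $G_0/N$ has cardinality $2^{\aleph_0}$. It therefore contains a direct sum of $2^{\aleph_0}$ nontrivial cyclic groups. Characters extend from subgroups, so $G_0$ has $2^{2^{\aleph_0}}$ homomorphisms to the circle. At most $2^{\aleph_0}$ of them are continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $G_0$ be either group, and let $\tau$ be a Polish group topology on it. By the closed graph and open mapping theorems for Polish groups \cite[Section 2]{RCS2024}, it suffices to prove the following: if $g_n\to1$ in the usual topology and $g_n\to h$ in $\tau$, then $h=1$.

Fix $V\in\cT$, and let $B_n$ be the $V$-saturation of $\supp g_n$. Then
\[
[g_n,V]=\big(g_nV_{B_n}g_n^{-1}\big)\,(V_{B_n})^{-1}.
\]
Both factors lie in $\cT$ and tend to the identity in the usual topology. By Theorem~\ref{thm:three}, they do so in $\tau$. Hence $h$ commutes with all of $\cT$.

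Suppose $h\neq1$, and let $U\in[\Phi]_\ph$ be aperiodic. We can choose $0<i<j$ and a set $B$ of positive measure such that $B$, $U^iB$, $U^jB$ and $hB$ are pairwise disjoint. Let $V\in\cT$ permute $x,U^ix,U^jx$ cyclically for $x\in B$ and fix all other points. Then $hVh^{-1}$ moves the points of $hB$ while $V$ fixes them, a contradiction.
\end{proof}

\section{The Role of the Gauge}\label{sec:perfect}

\subsection{Perfectness}

We prove the positive direction in a form that also covers the example in Section~\ref{ssec:examples}.

\begin{THM}\label{thm:perfect}
Let $d$ be an integer-valued class metric on $\cR$ such that $[\cR]_d$ contains an aperiodic element $U$. If $\ph$ is a strongly sublinear gauge, then $G=[\cR]_{\ph\circ d}$ is perfect.
\end{THM}

We keep these hypotheses throughout this subsection, with $\rho=\ph\circ d$. Let $K$ be as in the definition of strong sublinearity, and put $\eta=\log2/\log K$. For integers $1\leq s\leq\lambda$ we have
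\begin{equation}\label{eq:decay}
\frac{\ph(\lambda)}{\lambda}\leq K\Big(\frac s\lambda\Big)^{\eta}\,\frac{\ph(s)}s .
\end{equation}
Indeed, if $K^{j-1}s<\lambda\leq K^js$, then $\ph(\lambda)\leq2^{-j}K^j\ph(s)$, where $K^j\leq K\lambda/s$ and $2^{-j}\leq(s/\lambda)^\eta$. Taking $s=1$ gives $\ph(\lambda)\leq K\lambda^{1-\eta}$.

\begin{LEM}\label{lem:twoperiodic}
Every element of $G$ is a product of two periodic elements of $G$.
\end{LEM}

\begin{proof}
Given $\delta>0$, consider the set of $T\in G$ for which, for some $k$, the orbits with at most $k$ points have total measure greater than $1-\delta$. This set is open. So the periodic elements form a $G_\delta$ set.

They are also dense. Let $T\in G$, and let $M_n$ be marker sets for its aperiodic part. Then $T_{M_n}^{-1}T$ is periodic, and it suffices to show $\|T_{M_n}\|\to0$. Fix an integer $\ell\geq1$, and let $r(x)\geq2^n$ be the return time of $x\in M_n$. Along the path from $x$ to $T_{M_n}x$, separate the steps of $d$-length greater than $\ell$ from the others. By subadditivity, and since $\int_{M_n}r\,d\mu\leq1$,
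\begin{align*}
\|T_{M_n}\|&\leq\int_{\{d(x,Tx)>\ell\}}\rho(x,Tx)\,d\mu+\int_{M_n}\ph(\ell r)\,d\mu\\
&\leq\int_{\{d(x,Tx)>\ell\}}\rho(x,Tx)\,d\mu+K\ell\,2^{-n\eta}.
\end{align*}
Now let $n\to\infty$ and then $\ell\to\infty$.

Thus the periodic elements form a symmetric comeager set. It meets each of its translates, which proves the lemma.
\end{proof}

\begin{LEM}\label{lem:fourinvolutions}
Every periodic $T\in G$ is a product of four involutions of $G$.
\end{LEM}

\begin{proof}
We work in one orbit $x_1,\dots,x_m$, listed so that $Tx_i=x_{i+1}$ for $i<m$. Put $d_i=d(x_i,x_{i+1})$ and $s_i=d_1+\dots+d_{i-1}$. The length of an interval $I=\{x_i,\dots,x_j\}$ is $\lambda(I)=s_j-s_i$.

We build a binary tree on the orbit recursively. The root of a nonempty interval $\{x_i,\dots,x_j\}$ is the first $x_k$ in it with $s_k\geq(s_i+s_j)/2$. Its left and right subtrees are the trees of the two remaining intervals. Each of these, if nonempty, has at most half the length of the original interval. Let $I_y$ be the interval consisting of $y$ and its descendants.

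The intervals $I_y$ containing both $x_i$ and $x_{i+1}$ are nested. Their lengths are at least $d_i$ and at least double at each step. Distributing $\ph(\lambda(I_y))$ over the steps of $I_y$ in proportion to their lengths, we get from \eqref{eq:decay} that
\begin{equation}\label{eq:tree}
\sum_y\ph(\lambda(I_y))=\sum_{i<m}d_i\sum_{y\,:\,x_i,x_{i+1}\in I_y}\frac{\ph(\lambda(I_y))}{\lambda(I_y)}
\leq\frac{K}{1-2^{-\eta}}\sum_{i<m}\ph(d_i).
\end{equation}

A \emph{right chain} is a maximal sequence of vertices in which each is the right child of the previous one. The right chains partition the orbit. Let $R$ move each vertex one step down its right chain, and send the bottom of the chain to its top. Define left chains and $L$ in the same way. We claim that $T=L^{-1}R$.
\begin{itemize}
\item If $x$ has a right child $y$, then $y=Rx$ is the top of its left chain. So $L^{-1}y$ is the first point of $I_y$, which is $Tx$.
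\item If $x$ has no right child, then $y=Rx$ is the top of its right chain and $x$ is the last point of $I_y$. If $y$ is a left child, then $L^{-1}y$ is its parent, which is $Tx$. Otherwise $y$ is the root, so $x=x_m$ and $L^{-1}y=x_1$.
\end{itemize}

Write $R$ as a product of two involutions that preserve every right chain, and write $L^{-1}$ as a product of two involutions that preserve every left chain. Let $J$ be one of these four, and let $b(y)$ be the bottom of the corresponding chain through $y$. Since $b(y)\in I_y$ and $b(Jy)=b(y)$,
\[
\sum_y\rho(y,Jy)\leq2\sum_y\rho(y,b(y))\leq2\sum_y\ph(\lambda(I_y)).
\]
Carry out this construction on all orbits. Integrating and using \eqref{eq:tree}, we find $\|J\|\leq2K(1-2^{-\eta})^{-1}\|T\|$.
\end{proof}

\begin{LEM}\label{lem:parity}
Every involution $J\in G$ belongs to $[G,G]$.
\end{LEM}

\begin{proof}
Let $Y$ contain exactly one point of each two-point orbit of $J$. We pair off the points of $Y$ using the intervals of $U$ and their markers $M_n$.

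After stage $n-1$, every interval of level $n-1$ will contain at most one unpaired point. This is trivially true at level $0$. An interval of level $n$ then contains at most three unpaired points. At stage $n$ we pair two of them, if there are at least two. The points still unpaired have measure at most $2^{-n}$. In the limit we obtain an involution $\kappa$ with support $Y$.

For $x\in M_n$, let $\ell_n(x)$ be the sum of $d(z,Uz)$ over the level $n$ interval starting at $x$. Then $\int_{M_n}\ell_n\,d\mu$ equals $\Lambda=\int_Xd(z,Uz)\,d\mu$. By subadditivity, $\ph(s)\leq(1+2^{-n}s)\ph(2^n)$. So stage $n$ contributes to $\|\kappa\|$ at most
\[
2\int_{M_n}\ph(\ell_n)\,d\mu\leq2(1+\Lambda)\,2^{-n}\ph(2^n)\leq2K(1+\Lambda)\,2^{-n\eta}.
\]
Hence $\kappa\in G$.

The sets $\{y,Jy,\kappa y,J\kappa y\}$ for $y\in Y$ partition $\supp J$. Together with singletons they form an integrable relation, and $J$ is even on each class. Now apply \eqref{eq:alt}.
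\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
By Lemmas~\ref{lem:twoperiodic} and~\ref{lem:fourinvolutions}, every element of $G$ is a product of eight involutions. Each of them lies in $[G,G]$ by Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Failure of Automatic Continuity}

Recall that $q:\Gamma\to\R$ is a \textbf{quasimorphism} if $|q(\gamma\gamma')-q(\gamma)-q(\gamma')|$ is bounded by a constant $D$. If $\Gamma$ has an unbounded quasimorphism, then it has a nonzero one that is \textbf{homogeneous}, meaning that $q(\gamma^n)=nq(\gamma)$ for all $n\in\Z$; see \cite[Section 2.2]{Calegari2009}.

\begin{assumptions}
In this subsection we fix the following data.
\begin{enumerate}[(1)]
\item $\Gamma$ is a finitely generated group with word length $|\cdot|$, acting freely on $(X,\mu)$, and $\Phi$ is given by the generators.
\item $q$ is a homogeneous quasimorphism with constant $D$, and $\gamma_0\in\Gamma$ satisfies $q(\gamma_0)=1$. Note that $|q(\gamma)|$ is at most a constant times $|\gamma|$.
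\item $\ph$ is a gauge that is not strongly sublinear, and $G=[\Phi]_\ph$. For $T\in G$, define $c_T:X\to\Gamma$ by $Tx=c_T(x)x$. Then $\|T\|=\int\ph(|c_T|)\,d\mu$.
\end{enumerate}
\end{assumptions}

For each even integer $L\geq4$, put $K=L^2$ and choose an integer $t\geq1$ with $\ph(Kt)>\frac K2\ph(t)$. Let $a=\ph(t)/t$. For $0<s\leq Kt$, subadditivity gives $\ph(Kt)\leq(2Kt/s)\ph(s)$. Together with monotonicity, this yields
\begin{equation}\label{eq:linear}
a\min(s,Kt)\leq4\ph(s)\qquad\text{for all } s\geq0 .
\end{equation}
Define an odd function $f$ by $f(0)=0$ and
\[
f(s)=s\,\psi(s),\qquad\psi(s)=\max\Big\{0,\ \min\Big(\log\frac{|s|}t,\ \log\frac{Kt}{|s|}\Big)\Big\},
\]
and put
\[
Q_L(T)=a\int_Xf\big(q(c_T(x))\big)\,d\mu .
\]
Since $f$ is bounded, each $Q_L$ is continuous on $G$.

\begin{LEM}\label{lem:quasi}
There is a constant $C$, independent of $L$, such that for all $S,T\in G$,
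\[
|Q_L(ST)-Q_L(S)-Q_L(T)|\leq C(\|S\|+\|T\|).
\]
\end{LEM}

\begin{proof}
Let $s_1+s_2+s_3=0$ and $m=\max_i|s_i|>0$. The function $\psi$ is $1$-Lipschitz in the variable $\log|s|$. Omitting the terms with $s_i=0$, we get
\[
\Big|\sum_if(s_i)\Big|=\Big|\sum_is_i\big(\psi(s_i)-\psi(m)\big)\Big|\leq\sum_i|s_i|\log\frac m{|s_i|}\leq\frac{3m}e .
\]
Also $|f|\leq Kt/e$ everywhere. Hence
\[
|f(s+u)-f(s)-f(u)|\leq2\min(|s|+|u|,Kt).
\]

Next, $f$ is continuous, piecewise smooth, and zero outside $t\leq|s|\leq Kt$. In that range $|f'(s)|\leq1+\log(|s|/t)\leq|s|$. Thus $|f'(s)|\leq\min(|s|,Kt)$ almost everywhere. It follows that for $|\delta|\leq D$,
\[
|f(s+u+\delta)-f(s)-f(u)|\leq(2+D)\min(|s|+|u|+D,Kt).
\]

Take $s=q(\gamma)$ and $u=q(\gamma')$, where $\gamma$ and $\gamma'$ are not both trivial. Then $|s|+|u|+D\leq C_1(|\gamma|+|\gamma'|)$ for a constant $C_1\geq1$ depending only on $q$. By \eqref{eq:linear},
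\[
a\,\big|f(q(\gamma\gamma'))-f(q(\gamma))-f(q(\gamma'))\big|\leq4(2+D)C_1\big(\ph(|\gamma|)+\ph(|\gamma'|)\big).
\]
This inequality also holds for $\gamma=\gamma'=1$. Now integrate, using $c_{ST}(x)=c_S(Tx)c_T(x)$.
\end{proof}

\begin{LEM}\label{lem:test}
There are elements $S_L\in[G,G]$ with $\|S_L\|\to0$ and $|Q_L(S_L)|\to\infty$ as $L\to\infty$.
\end{LEM}

\begin{proof}
Put $\beta=1/(2\sqrt{\log L})$. The element $\gamma_0^t$ has infinite order, so it acts aperiodically. By Rokhlin's lemma there is a set $B$ with
\[
\mu(B)=\frac{\beta}{L\ph(t)}<\frac1{L+1}
\]
such that the sets $\gamma_0^{jt}B$, $0\leq j\leq L$, are pairwise disjoint. Let $S_L$ act as $\gamma_0^t$ on the first $L$ of these sets, as $\gamma_0^{-Lt}$ on the last, and trivially elsewhere. Its cycles have odd length $L+1$, so $S_L\in[G,G]$ by \eqref{eq:alt}. Subadditivity gives
\[
\|S_L\|\leq2L\,|\gamma_0|\,\ph(t)\,\mu(B)=2|\gamma_0|\beta .
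\]
Since $f(t)=0$ and $f(-Lt)=-Lt\log L$, we have $Q_L(S_L)=-\beta\log L$.
\end{proof}

\begin{PROP}\label{prop:fail}
There is a homomorphism $\chi:G\to\Q$ that is nontrivial on $G'=\overline{[G,G]}$.
\end{PROP}

\begin{proof}
We claim that the sequence $(Q_L(T))_L$ is unbounded for some $T\in G'$. Otherwise, by the Baire category theorem, the continuous functions $Q_L$ are uniformly bounded on a nonempty open subset of $G'$. By Lemma~\ref{lem:quasi}, they are then uniformly bounded near the identity of $G'$. This contradicts Lemma~\ref{lem:test}.

By Lemma~\ref{lem:quasi} again, $T\mapsto(Q_L(T))_L$ defines a homomorphism from $G$ to the vector space of real sequences modulo bounded sequences. We have just shown that it is nontrivial on $G'$. Compose it with a suitable $\Q$-linear functional.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
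In the first case, Lemma~\ref{lem:aperiodic} and Theorem~\ref{thm:perfect} show that $[\Phi]_\ph$ is perfect. Theorem~\ref{thm:B} then gives automatic continuity.

In the second case, the homomorphism of Proposition~\ref{prop:fail} vanishes on $[G,G]$ but not on its closure. So it is discontinuous on both $G$ and $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that almost every class is infinite or a single point. Discarding the singletons does not change the full group, so we may assume that $\cR$ is aperiodic. By \cite{FM1977}, $\cR$ is the orbit relation of a countable group. Let $\Phi$ consist of all the elements of that group. Then $d_\Phi(x,y)=1$ for distinct equivalent points. For the strongly sublinear gauge $\ph(t)=\min(t,1)$, the group $[\Phi]_\ph$ is $[\cR]$ with the uniform metric. Theorem~\ref{thm:C} applies.

The converse is the observation of Le Ma\^itre \cite{LM2016}. Suppose the finite classes with at least two points have positive total measure, and let $Y$ be a transversal for them. Taking the sign on each of these classes maps $[\cR]$ onto $\mathrm L^0(Y,\Z/2)$. This vector space has dimension $2^{\aleph_0}$ over $\Z/2$. So $[\cR]$ has $2^{2^{\aleph_0}}$ homomorphisms to $\Z/2$, and they cannot all be continuous.
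\end{proof}

\subsection{Two Examples}\label{ssec:examples}

We finish with two $\mathrm L^1$ full groups to which Theorem~\ref{thm:C} does not apply. We can decide automatic continuity for the first, but not for the second.

\begin{EX}
Let $Y=\{0,1\}^\N$ with the uniform product measure, and let $\sigma$ be the one-sided shift. Put $X=\{0,1,2,\dots\}\times Y$, where the copy of $Y$ at height $n$ has mass $2^{-n-1}$. Write $h(n,y)=n$. The parent map $(n,y)\mapsto(n+1,\sigma y)$ splits, according to the first digit of $y$, into two measure preserving partial bijections. These form a graphing $\Phi$ whose components are trees of degree at most three. It is ergodic, because every class meets height $0$, where the relation is tail equivalence. We claim that $[\Phi]_1$ has automatic continuity.

For distinct equivalent points $x,x'$, let $u(x,x')$ be the height of their lowest common ancestor, and put $u(x,x)=0$. This is an ultrametric on each class, and for $x\neq x'$,
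\[
d_\Phi(x,x')\leq2u(x,x'),\qquad u(x,x')\leq d_\Phi(x,x')+h(x).
\]
Since $h$ is integrable, $[\Phi]_1=[\cR_\Phi]_u$ as topological groups.

Now $d=u^2$ is again an ultrametric, and $u=\ph\circ d$ for the strongly sublinear gauge $\ph(t)=\sqrt t$. Let $U$ act as the binary odometer at each height. It is aperiodic. Moreover, $u(x,Ux)$ is $h(x)$ plus the number of digits changed, so it is square integrable. By Theorems~\ref{thm:perfect} and~\ref{thm:criterion}, $[\Phi]_1$ is perfect and has automatic continuity.
\end{EX}

For the second example, consider a free action of $\SL_3(\Z)$. This group has no unbounded quasimorphisms \cite{BM2002}, so the construction of Proposition~\ref{prop:fail} is unavailable. Theorem~\ref{thm:B} reduces automatic continuity to the following question, which we leave open.

\begin{Question}
Does the $\mathrm L^1$ full group of a free ergodic action of $\SL_3(\Z)$ have countable abelianization?
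\end{Question}

\end{document}
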